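\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\f}{\mathbf}
\renewcommand{\P}{\mathbb P}
\newcommand{\bG}{\mathbb G}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
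\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of localization for the Erd\H{o}s--R\'enyi graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alt, Ducatez, and Knowles proved that, for $\sqrt{\log N}\log\log N\ll d\le 3\log N$, each eigenvector of $\bG(N,d/N)$ near the spectral edges is exponentially localized around one vertex. We give a short proof of this theorem, in a slightly stronger form, starting from their earlier semilocalization result.

The proof works directly with the eigenvectors of the graph. An eigenvector with some mass at a vertex of large degree has constant sign, and is not too small, on the spheres around that vertex. Adding edges at the boundary of a large ball therefore moves its eigenvalue by a definite amount. Hence the resonant configurations of these edges form antichains, and one application of Sperner's inequality shows that they are rare.
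\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $A$ be the adjacency matrix of the Erd\H{o}s--R\'enyi graph $\bG=\bG(N,d/N)$ on $[N]=\{1,\dots,N\}$, and set $H:=A/\sqrt d$. When $d$ is at most of order $\log N$, some vertices can have a normalized degree $\alpha_x:=\frac1d\sum_yA_{xy}$ larger than $2$. Such a vertex produces two eigenvalues outside of $[-2,2]$, located near $\pm\Lambda(\alpha_x)$, where
\[
\Lambda(\alpha):=\frac{\alpha}{\sqrt{\alpha-1}}\qquad(\alpha\ge2)
\]
is increasing \cite{ADKext,TY}. The associated eigenvectors are \emph{semilocalized}: an eigenvector with eigenvalue $\lambda$ lives near the vertices $x$ with $\Lambda(\alpha_x)=\abs\lambda+o(1)$ \cite{ADKdel}. In general there are polynomially many such vertices, and the eigenvector could be shared among them. The main theorem of Alt, Ducatez, and Knowles in \cite{ADKloc} states that near the spectral edges this does not happen. The purpose of this paper is to give a simpler proof of that theorem.

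The proof in \cite{ADKloc} has two long parts. The first constructs a family of global approximate eigenvectors, orthogonalizes it, and block diagonalizes $H$ up to a polynomially small error. The second shows that the approximate eigenvalues are polynomially separated. To that end, the Green function is approximated by a recursion on a tree, and Kesten's inequality \cite{Kesten} is applied in every generation along a subtree of robust vertices. This subtree is found by comparison with a Galton--Watson process.

Our argument needs none of these constructions. We fix one vertex $x$ and compare two graphs that differ only in the edges leaving a large ball around $x$. If one graph contains the other, then the difference of two eigenvalues is expressed exactly by a sum over the added edges, and we show that all terms of this sum have the same sign. Sperner's inequality then keeps the eigenvalue away from the spectrum of the graph with the ball removed. Exponential decay follows from this by a deterministic estimate.

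The only spectral result about $\bG$ that we import is the semilocalization result of \cite{ADKdel}, recalled in Theorem \ref{thm:input}. The estimates behind it are also the starting point of \cite{ADKloc}. It is accurate only up to errors $o(1)$ and says nothing about how the mass of an eigenvector is divided among the vertices of large degree. We use no result of \cite{ADKloc}.

We close this overview with the sources of the ideas and some related work. From \cite{ADKloc} we take the plan of comparing eigenvalue spacing with tunnelling, the resampling of the edges leaving a ball, the first moment bounds that exploit their independence from the exterior, and the lower bound on the diagonal of the Green function. The use of antichains for anticoncentration goes back to Erd\H{o}s \cite{Erdos}. Bourgain and Kenig \cite{BK} combined it with lower bounds on eigenfunctions to obtain a Wegner estimate for the Anderson--Bernoulli model; see \cite{DS,LZ} for the lattice. Section \ref{sec:res} adapts their idea to a setting where the disorder sits on the edges, so that adding an edge is not a monotone perturbation of the matrix. The last step of Section \ref{sec:decay} is Widman's hole-filling trick \cite{Widman}. Localization of the extreme eigenvectors was proved in \cite{ADKpoi}, and for constant $d$ in \cite{HM}. Inhomogeneous graphs are treated in \cite{BdAK}, and quantum dynamics on $\bG$ in \cite{ADKdyn}.

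\paragraph{Conventions.}
Quantities may depend on $N$ unless they are called fixed or constant, and $N$ is always taken large enough. The notations $o(\cdot)$, $O(\cdot)$, and $\ll$ refer to $N\to\infty$ and are uniform in vertices, radii, and eigenvectors. \emph{With high probability} means with probability $1-o(1)$. An \emph{eigenpair} $(\lambda,\f w)$ consists of an eigenvalue and a real eigenvector of Euclidean norm one. The eigenvalues of $H$ other than the largest one are called \emph{nontrivial}.

\subsection{Results}
Throughout the paper we assume that
\begin{equation}\label{d}
\sqrt{\log N}\,\log\log N\ll d\le3\log N\,.
\end{equation}
For fixed $\kappa,\mu\in(0,1)$ we use the degree threshold of \cite{ADKloc},
\begin{equation}\label{alpha}
\alpha^*:=\max\Bigl\{\inf\bigl\{\alpha>0:\P(\alpha_1\ge\alpha)\le N^{\mu-1}\bigr\},\,2+\kappa\Bigr\}\,.
\end{equation}
We write $B_i(x)$ and $S_i(x)$ for the ball and the sphere of radius $i$ around $x$ in $\bG$. The vector $\f w|_X$ is obtained from $\f w$ by setting the entries outside of $X$ to zero.

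\begin{theorem}[Exponential localization]\label{thm:main}
Suppose \eqref{d}, and fix $\kappa\in(0,1)$ and $\mu\in(0,1/23]$. There is a constant $c\in(0,1)$, depending only on $\kappa$, such that the following holds with high probability. For every eigenpair $(\lambda,\f w)$ of $H$ with $\lambda$ nontrivial and $\abs\lambda\ge\Lambda(\alpha^*)+\kappa$, there is a unique vertex $x$ with $\alpha_x>\alpha^*$ such that
\begin{equation}\label{main}
w_x^2=\frac{\alpha_x-2}{2(\alpha_x-1)}+o(1)\,,\qquad\qquad\norm{\f w|_{B_i(x)^c}}\le(1-c)^i
\end{equation}
for all integers $0\le i\le\frac{\log N}{\log d}$. Moreover, $\abs\lambda=\Lambda(\alpha_x)+o(1)$.
\end{theorem}

This contains \cite[Theorem 1.1]{ADKloc}, where $\mu<1/24$, the radii satisfy $i\le\frac16\frac{\log N}{\log d}$, and the decay estimate carries a prefactor $O(\sqrt{\alpha_x})$. We do not revisit the finer results of \cite{ADKloc}, such as the optimal rate of decay, and we do not reach the range $\mu<1/4$ that is predicted there.

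\begin{remark}[Mobility edge]
Let $b_*:=(2\log2-1)^{-1}$ and suppose that $\frac{22}{23}b_*\log N\le d\le b_*\log N$. For $\mu=1/23$, the bound \eqref{chernoff} gives $\alpha^*=2+\kappa$. Since $\kappa$ is arbitrary, Theorem \ref{thm:main} then covers all nontrivial eigenvalues at a fixed distance from $[-2,2]$. Together with the delocalization result of \cite{ADKcom}, this recovers the mobility edge at $\pm2$ found in \cite{ADKloc}.
\end{remark}

\paragraph{Structure of the paper.}
In Section \ref{sec:proof} we deduce Theorem \ref{thm:main} from three propositions and outline their proofs. They are proved in Sections \ref{sec:prelim}, \ref{sec:decay}, and \ref{sec:res}. The two appendices contain a computation with binomial tails and the form of Sperner's inequality that we need.

\section{Proof of the main result}\label{sec:proof}

\subsection{Basic notations}
We fix $\kappa\in(0,1)$ and $\mu\in(0,1/23]$, and set
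\begin{equation}\label{param}
M:=N^{1/22}\,,\qquad r:=\Bigl\lfloor\frac{\log M}{\log d}\Bigr\rfloor\,,\qquad k:=4r\,,\qquad\eps:=M^{-9}d^{-2}\,.
\end{equation}
Thus $r\to\infty$ and $M/d\le d^r\le M$. Each of $d$, $\log N$, and $2^k$ is $M^{o(1)}$. The candidates for localization centres form the set
\[
\cV:=\{x\in[N]:\alpha_x>\alpha^*\}\,.
\]
The following elementary lemma is proved in Appendix \ref{app:alpha}.

\begin{lemma}\label{lem:alpha}
There are a universal constant $\gamma\in(0,1/4)$ and a constant $c_0\in(0,1)$, depending only on $\kappa$, such that
\begin{equation}\label{tails}
\P(x\in\cV)\le N^{1/23-1}\,,\qquad\P\bigl(\alpha_x\ge(1-\gamma)\alpha^*\bigr)=o(M/N)\,,
\end{equation}
and such that the two energies
\[
E:=\Lambda\bigl(\max\{(1-\gamma)\alpha^*,2\}\bigr)+\kappa/4\,,\qquad E':=\Lambda(\alpha^*)+\kappa/2
\]
satisfy $E\le(1-c_0)E'$.
\end{lemma}

Whenever a vertex $x$ is given, we abbreviate $B_i=B_i(x)$ and $S_i=S_i(x)$ and use the following matrices. We obtain $H_i$ from $H$ by setting the rows and columns indexed by $B_i$ to zero. We denote by $P_i$ the spectral projection of $H_i$ associated with $\mathbb R\setminus[-E,E]$. Its range consists of vectors supported in $B_i^c$. For real $\lambda$ with $\abs\lambda\ge E'$, the Green function of the remaining part of $H_i$ is
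\begin{equation}\label{G}
G_i(\lambda):=\sum_{n\ge0}\lambda^{-n-1}H_i^n(1-P_i)\,.
\end{equation}
It satisfies
\begin{equation}\label{Gnorm}
G_i(\lambda)(\lambda-H_i)=1-P_i\,,\qquad\norm{G_i(\lambda)}\le\frac1{\abs\lambda-E}\le\frac1{c_0\abs\lambda}\,.
\end{equation}

\subsection{Exponential localization -- proof of Theorem \ref{thm:main}}
We first recall our input. Set $\xi:=d^{-1}\sqrt{\log N}\log d$ and $\eta:=\xi^{1/4}$, which are $o(1)$ by \eqref{d}.

\begin{theorem}[Semilocalization \cite{ADKdel}]\label{thm:input}
Suppose \eqref{d}. With high probability the following holds.
\begin{enumerate}[label=(\roman*)]
\item For every $\alpha\ge2$, at most $2\abs{\{x:\alpha_x\ge\alpha\}}$ nontrivial eigenvalues of $H$, counted with multiplicity, satisfy $\abs\lambda>\Lambda(\alpha)+\eta$.
\item For every eigenpair $(\lambda,\f w)$ of $H$ with $\lambda$ nontrivial and $\abs\lambda\ge2+\kappa$,
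\[
\sum_{y\in\cW_\lambda}w_y^2=\phi(\abs\lambda)+o(1)\,,\qquad\phi(t):=\frac{\sqrt{t^2-4}}{t+\sqrt{t^2-4}}\,,
\]
where $\cW_\lambda:=\{y:\alpha_y\ge2,\ \abs{\Lambda(\alpha_y)-\abs\lambda}\le\eta\}$.
\end{enumerate}
\end{theorem}

Part (i) is contained in \cite[Theorem 1.7]{ADKdel}, whose error terms are $O(\xi^{1/2})$. Part (ii) is \cite[Corollary 1.6]{ADKdel} with $\delta=\eta$. That corollary is displayed for $\lambda>0$ and is read off from \cite[Theorem 1.2]{ADKdel}, which approximates $\f w$ by a combination of disjointly supported profile vectors. For $\lambda<0$ the same approximation holds with profile vectors that differ only in the signs of their entries \cite[Remarks 1.3 and 3.5]{ADKdel}, so that the formula is unchanged.

All the information that we need about the surroundings of a vertex is collected in the next definition.

\begin{definition}\label{def:regular}
A vertex $x\in\cV$ is \emph{regular} if all degrees of $\bG$ are at most $10\log N$ and, for all $0\le i\le k$,
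\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} $\rank P_i\le M$;
\item\label{R2} $(d/2)^{i+1}\le\abs{S_{i+1}}\le(2d)^{i+1}\log N$;
\item\label{R3} $\sum_{v\in S_{i+1}}(P_i)_{vv}\le M^{-20}\abs{S_{i+1}}$;
\item\label{R4} $\sum_{u\ne v\in S_{i+1}}G_i(\lambda)_{uv}^2\le M^{-21}\abs{S_{i+1}}^2$ whenever $\abs\lambda\ge E'$.
\end{enumerate}
An eigenpair $(\lambda,\f w)$ of $H$ is \emph{anchored at $x$} if $E'\le\abs\lambda\le\sqrt d/4$ and $w_x\ge M^{-1/2}$.
\end{definition}

The proof rests on three propositions. The first one is proved in Section \ref{sec:prelim}.

\begin{proposition}[Regularity]\label{prop:regular}
With high probability, $\abs\cV=o(M)$, every vertex of $\cV$ is regular, and distinct vertices of $\cV$ are at distance greater than $r$.
\end{proposition}

The second one, proved in Section \ref{sec:decay}, is deterministic.

\begin{proposition}[Exponential decay]\label{prop:decay}
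Let $x$ be regular. Let $(\lambda,\f w)$ be an eigenpair of $H$ with $\abs\lambda\ge\Lambda(\alpha^*)+\kappa$ and $\dist(\lambda,\spec H_k)>\eps$. Then
\[
\norm{\f w|_{B_i^c}}^2\le(1+c_0^2/4)^{-i}\qquad(0\le i\le r)\,.
\]
\end{proposition}

The third one, proved in Section \ref{sec:res}, is the heart of the argument.

\begin{proposition}[Absence of resonances]\label{prop:res}
With high probability, $\dist(\lambda,\spec H_k)>\eps$ for every regular vertex $x$ and every eigenpair $(\lambda,\f w)$ anchored at $x$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We work on the intersection of the events of Theorem \ref{thm:input} and Propositions \ref{prop:regular} and \ref{prop:res}. Let $(\lambda,\f w)$ be as in the statement. Then $\cW_\lambda\subset\cV$, so that $\abs{\cW_\lambda}=o(M)$. By Theorem \ref{thm:input} (ii), the mass of $\f w$ on $\cW_\lambda$ is at least $\phi(2+\kappa)-o(1)$. Hence some $x\in\cW_\lambda$ satisfies $w_x^2\ge1/M$, and we may assume that $w_x>0$. This vertex is regular, and
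\[
\abs\lambda=\Lambda(\alpha_x)+o(1)\le\sqrt{20d^{-1}\log N}+o(1)\ll\sqrt d\,,
\]
by $\Lambda(\alpha)\le\sqrt{2\alpha}$ and \eqref{d}. Thus $(\lambda,\f w)$ is anchored at $x$, and by Proposition \ref{prop:res} we may apply Proposition \ref{prop:decay}. The quantity $\norm{\f w|_{B_i^c}}$ is nonincreasing in $i$, and $\min\{i,r\}\ge i/23$ for $i\le\frac{\log N}{\log d}$. This gives the second claim of \eqref{main} with $1-c:=(1+c_0^2/4)^{-1/46}$.

Since $\cV\setminus\{x\}\subset B_r^c$ and $r\to\infty$, we have
\begin{equation}\label{others}
\sum_{y\in\cV\setminus\{x\}}w_y^2=o(1)\,.
\end{equation}
Theorem \ref{thm:input} (ii) therefore reduces to $w_x^2=\phi(\abs\lambda)+o(1)$. The function $\phi$ is uniformly continuous on $[2,\infty)$ and $\phi(\Lambda(\alpha))=\frac{\alpha-2}{2(\alpha-1)}$, which gives the first claim of \eqref{main}. Finally, $\frac{\alpha_y-2}{2(\alpha_y-1)}\ge\kappa/4$ for all $y\in\cV$. By \eqref{others}, no other vertex of $\cV$ satisfies \eqref{main}.
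\end{proof}

\subsection{Sketch of the proof}
Given the ball $B_i$ and the graph outside of it, the next sphere $S_{i+1}$ is a small random subset of $B_i^c$. It is therefore unlikely to carry much of the low-rank projection $P_i$, or of the off-diagonal part of $G_i$. This is the content of \ref{R3} and \ref{R4}. Under these conditions, an eigenvector satisfies
\[
w_v\approx\frac{G_i(\lambda)_{vv}}{\sqrt d}\sum_{u\in S_i}A_{uv}w_u\qquad(v\in S_{i+1})\,,
\]
and $G_i(\lambda)_{vv}$ has the sign of $\lambda$. Signs and lower bounds thus propagate outwards from $x$. If $w_x\ge M^{-1/2}$, then $\f w$ is at least $M^{-9/2}$ on $S_k$. Adding edges between $S_k$ and $B_k^c$ then moves $\lambda$ by roughly the square of this number, which explains the choice of $\eps$. It does not change $H_k$.

There are about $M^4$ edges leaving $B_k$. By Sperner's inequality, $\lambda$ comes within $\eps$ of a given eigenvalue of $H_k$ with probability at most about $M^{-2}$. This pays for a union bound over the $M$ relevant eigenvalues of $H_k$ and the $N^{1/23}$ candidates $x$.

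Finally, for $i\le r$ the sphere $S_{i+1}$ couples to the range of $P_i$ with strength at most about $M^{-19/2}\ll\eps$. In the absence of resonances, the mass of $\f w$ outside of $B_i$ is then bounded by a constant times its mass on $S_i$. This forces exponential decay.

\section{Preliminaries}\label{sec:prelim}

\subsection{Properties of the graph -- proof of Proposition \ref{prop:regular}}
Fix a vertex $x$ and $i\ge0$. Let $\cF_i$ be the $\sigma$-algebra generated by $B_i$, $S_i$, and the entries $A_{uv}$ for all pairs $\{u,v\}$ except those that join $S_i$ to $B_i^c$. The matrices $H_i$, $P_i$, and $G_i(\lambda)$ are $\cF_i$-measurable.

\begin{lemma}\label{lem:cond}
Given $\cF_i$, the entries $(A_{uv}:u\in S_i,v\in B_i^c)$ are independent Bernoulli variables with mean $d/N$. Given $\cF_i$ and $\abs{S_{i+1}}$, the set $S_{i+1}$ is uniformly distributed among the subsets of $B_i^c$ of that size.
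\end{lemma}

\begin{proof}
For deterministic sets $S\subset B$, the event $\{B_i=B,S_i=S\}$ depends only on pairs with an endpoint in $B\setminus S$. None of them joins $S$ to $B^c$, which proves the first claim. Consequently, given $\cF_i$, the vertices of $B_i^c$ belong to $S_{i+1}$ independently and with the same probability. This proves the second claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:regular}]
\emph{Degrees and \ref{R1}.} By \eqref{maxdeg}, with high probability all degrees are at most $10\log N$. By \eqref{tails} and Markov's inequality, with high probability only $o(M)$ vertices satisfy $\alpha_x\ge(1-\gamma)\alpha^*$. In particular $\abs\cV=o(M)$. By Theorem \ref{thm:input} (i), the matrix $H$ then has at most $M$ eigenvalues outside of $[-E,E]$. By Cauchy interlacing, so does each of its principal submatrices, which gives \ref{R1}.

\emph{Condition \ref{R2}.} For $x\in\cV$ we have $2d\le\abs{S_1}\le10\log N$. Let $1\le i\le k$, and suppose that $\abs{S_i}\ge2d$ and $\abs{B_i}\le\sqrt N$. Given $\cF_i$, the variable $\abs{S_{i+1}}$ is binomial with mean
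\[
(N-\abs{B_i})\bigl(1-(1-d/N)^{\abs{S_i}}\bigr)=(1+o(1))\,d\abs{S_i}\ge d^2\gg\log N\,.
\]
By Chernoff's bound, $d/2\le\abs{S_{i+1}}/\abs{S_i}\le2d$ with conditional probability at least $1-N^{-2}$. A union bound over $x$ and $i$ and an induction on $i$ give \ref{R2}. The hypothesis on $\abs{B_i}$ is maintained because $(2d)^{k+1}\log N\le M^{4+o(1)}\ll\sqrt N$.

\emph{Conditions \ref{R3} and \ref{R4}.} Fix $x$ and $0\le i\le k$, and condition on $\cF_i$ and $s:=\abs{S_{i+1}}$. This determines whether the event
\begin{equation}\label{event}
\{x\in\cV,\ \rank P_i\le M,\ \abs{B_i}\le N/2\}
\end{equation}
occurs, also when $i=0$. Suppose that it does. To treat all $\lambda$ at once, we define the $\cF_i$-measurable matrix
\[
K_{uv}:=\sum_{n\ge0}(E')^{-n-1}\bigl|\bigl(H_i^n(1-P_i)\bigr)_{uv}\bigr|\,.
\]
By \eqref{G}, we have $\abs{G_i(\lambda)_{uv}}\le K_{uv}$ whenever $\abs\lambda\ge E'$. By the triangle inequality, the Hilbert--Schmidt norm of $K$ is at most $\sqrt N/(E'-E)\le\sqrt N/c_0$. By Lemma \ref{lem:cond}, the conditional expectations of $\sum_{v\in S_{i+1}}(P_i)_{vv}$ and $\sum_{u\ne v\in S_{i+1}}K_{uv}^2$ are at most
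\[
\frac{2s}N\,M=2M^{-21}s\qquad\text{and}\qquad\Bigl(\frac{2s}N\Bigr)^2\frac N{c_0^2}=4c_0^{-2}M^{-22}s^2\,,
\]
respectively. By Markov's inequality, \ref{R3} or \ref{R4} fails with conditional probability $O(1/M)$. We multiply by the probability of \eqref{event}, which is at most $N^{1/23-1}$, and sum over $x$ and $i$. The result is $O(kN^{1/23}/M)=o(1)$. By the previous steps, with high probability \eqref{event} occurs for all $x\in\cV$ and $i\le k$. Hence all vertices of $\cV$ are regular with high probability.

\emph{Separation.} Suppose that a path $(v_0,\dots,v_j)$ of distinct vertices joins two vertices of $\cV$. Then $v_0$ has at least $\alpha^*d-2\ge(1-\gamma)\alpha^*d$ neighbours outside of $\{v_1,v_j\}$, and $v_j$ has at least that many outside of $\{v_{j-1},v_0\}$. These two events and the presence of the path depend on disjoint sets of pairs. By \eqref{tails}, the expected number of such paths with $1\le j\le r$ is at most
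\[
\sum_{j=1}^rN^{j+1}\Bigl(\frac dN\Bigr)^j\Bigl(\frac MN\Bigr)^2\le\frac{2M^3}N=o(1)\,.\qedhere
\]
\end{proof}

\subsection{Properties of the Green function}
For a vector $\f f$ we define the boundary term $\partial_i\f f:=\bigl(H(\f f|_{S_i})\bigr)|_{B_i^c}$. It is supported in $S_{i+1}$, where its entries are
\begin{equation}\label{boundary}
(\partial_i\f f)_v=\frac1{\sqrt d}\sum_{u\in S_i}A_{uv}f_u\,.
\end{equation}
Suppose that $\abs\lambda\ge E'$ and that $H\f f=\lambda\f f$ holds on $B_i^c$. This means that $(\lambda-H_i)(\f f|_{B_i^c})=\partial_i\f f$. Applying $G_i(\lambda)$ and $P_i$ to this equation, we obtain
\begin{equation}\label{rep}
\f f|_{B_i^c}=G_i(\lambda)\partial_i\f f+P_i\f f\,,\qquad\qquad(\lambda-H_i)P_i\f f=P_i\partial_i\f f\,.
\end{equation}

Now let $x$ be regular. The bound on the degrees gives $\norm{H_i}\le\norm H\le10\log N/\sqrt d\le\log N$. By \ref{R2} and \eqref{param}, the numbers $\delta_i:=M^{-10}\abs{S_{i+1}}^{1/2}$ satisfy
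\begin{equation}\label{delta}
\delta_i\le M^{-8+o(1)}\quad(i\le k)\,,\qquad\qquad\delta_i\le M^{-19/2+o(1)}\quad(i\le r)\,.
\end{equation}

\begin{lemma}\label{lem:green}
Let $x$ be regular, $0\le i\le k$, $\abs\lambda\ge E'$, and $v\in S_{i+1}$. Let $\f b$ be supported in $S_{i+1}$, and let $\norm{\f f}=1$.
\begin{enumerate}[label=(\roman*)]
\item We have $\norm{P_i\f b}\le\delta_i\norm{\f b}$ and $\norm{(P_i\f f)|_{S_{i+1}}}\le\delta_i$.
\item We have $\sgn(\lambda)\,G_i(\lambda)_{vv}\ge\frac1{3\abs\lambda}$.
\item If $\norm{\f b}\le\log N$, then $\bigl|\bigl(G_i(\lambda)\f b+P_i\f f\bigr)_v-G_i(\lambda)_{vv}b_v\bigr|\le M^{-6}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \ref{R3}, the submatrix of $P_i$ formed by the columns in $S_{i+1}$ has Hilbert--Schmidt norm at most $\delta_i$. The same holds for the rows, and (i) follows. For $\abs t\le E$ we have $\sgn(\lambda)/(\lambda-t)\ge1/(2\abs\lambda)$. Hence $\sgn(\lambda)G_i(\lambda)\ge(1-P_i)/(2\abs\lambda)$ as quadratic forms, and (ii) follows from $(P_i)_{vv}\le\delta_i^2\le1/3$. By \ref{R4}, the Cauchy--Schwarz inequality, and (i), the left-hand side of (iii) is at most
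\[
M^{-21/2}\abs{S_{i+1}}\log N+\delta_i\le M^{-13/2+o(1)}\,.\qedhere
\]
\end{proof}

\section{Exponential decay -- proof of Proposition \ref{prop:decay}}\label{sec:decay}
In this section $x$ is a regular vertex. Everything follows from one inequality.

\begin{lemma}\label{lem:hole}
Let $1\le i\le k$ and $\abs\lambda\ge E'$, and suppose that $\Delta:=\dist(\lambda,\spec H_i)>0$. If $H\f f=\lambda\f f$ holds on $B_i^c$, then
\begin{equation}\label{hole}
\norm{\f f|_{B_i^c}}\le\Bigl(\frac1{c_0}+\frac{\abs\lambda\delta_i}\Delta\Bigr)\norm{\f f|_{S_i}}\,.
\end{equation}
\end{lemma}

\begin{proof}
Set $\f a:=\f f|_{S_i}$. Since $S_i$ and $B_i^c$ are contained in $B_{i-1}^c$, the vector $\partial_i\f f$ is a restriction of $H_{i-1}\f a$. Lemma \ref{lem:green} (i), applied at radius $i-1$, gives
\[
\norm{\partial_i\f f}\le E\norm{\f a}+\norm{H_{i-1}}\norm{P_{i-1}\f a}\le(E+\delta_{i-1}\log N)\norm{\f a}\le\abs\lambda\norm{\f a}\,.
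\]
By \eqref{Gnorm}, the first term in the decomposition \eqref{rep} has norm at most $\norm{\f a}/c_0$. By the second identity of \eqref{rep} and Lemma \ref{lem:green} (i), the other term satisfies $\norm{P_i\f f}\le\norm{P_i\partial_i\f f}/\Delta\le\delta_i\abs\lambda\norm{\f a}/\Delta$.
\end{proof}

We first use it to show that the large eigenvalues of $H_i$ hardly move as $i$ grows.

\begin{lemma}\label{lem:transfer}
Let $1\le i\le k$. Every eigenvalue $\theta$ of $H_{i-1}$ with $\abs\theta\ge E'$ lies within $M^{-15}$ of $\spec H_i$.
\end{lemma}

\begin{proof}
We may assume that $\Delta:=\dist(\theta,\spec H_i)>0$. Let $(\theta,\f f)$ be an eigenpair of $H_{i-1}$. Then $\f f=P_{i-1}\f f$ is supported in $B_{i-1}^c=S_i\cup B_i^c$, and $H\f f=\theta\f f$ holds on $B_i^c$. By Lemma \ref{lem:green} (i) we have $\norm{\f f|_{S_i}}\le\delta_{i-1}$, and hence $\norm{\f f|_{B_i^c}}\ge1/2$. Since $\abs\theta\le\log N$, the estimate \eqref{hole} yields
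\[
\frac12\le\frac{\delta_{i-1}}{c_0}+\frac{\delta_{i-1}\delta_i\log N}\Delta\,.
\]
By \eqref{delta}, this implies $\Delta\le M^{-16+o(1)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:decay}]
We claim that $\dist(\lambda,\spec H_i)\ge\eps/2$ for all $i\le k$. Otherwise, we start from an eigenvalue of $H_i$ within $\eps/2$ of $\lambda$ and apply Lemma \ref{lem:transfer} $k-i$ times. Every eigenvalue encountered is within $\eps/2+kM^{-15}\le\eps$ of $\lambda$, so that it has modulus at least $E'$, as the lemma requires. The last one belongs to $\spec H_k$, contrary to our assumption.

For $1\le i\le r$, the claim and \eqref{delta} give $\abs\lambda\delta_i/\dist(\lambda,\spec H_i)\le M^{-1/2+o(1)}$. Set $t_i:=\norm{\f w|_{B_i^c}}^2$. Then \eqref{hole} implies
\[
t_i\le\frac4{c_0^2}\norm{\f w|_{S_i}}^2=\frac4{c_0^2}(t_{i-1}-t_i)\,.
\]
Thus $t_i\le(1+c_0^2/4)^{-1}t_{i-1}$, and $t_0\le1$ concludes the proof.
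\end{proof}

\section{Absence of resonances -- proof of Proposition \ref{prop:res}}\label{sec:res}

\subsection{The sign of an eigenvector}

\begin{lemma}\label{lem:sign}
Let $x$ be regular, let $(\lambda,\f w)$ be anchored at $x$, and set $\sigma:=\sgn(\lambda)$. Let $0\le i\le k$. For all $u\in S_i$ and all neighbours $v\in S_{i+1}$ of $u$,
\begin{equation}\label{sign}
\sigma^iw_u\ge M^{-1/2}d^{-i}\,,\qquad\qquad\sigma^{i+1}w_v\ge\frac{\sigma^iw_u}d\,.
\end{equation}
\end{lemma}

\begin{proof}
The first inequality holds for $i=0$. The two inequalities at radius $i$ imply the first one at radius $i+1$, since every vertex of $S_{i+1}$ has a neighbour in $S_i$. It therefore suffices to deduce the second inequality at radius $i$ from the first.

Set $\f b:=\partial_i\f w$, so that $\norm{\f b}\le\norm H\le\log N$. All terms of \eqref{boundary} have the sign $\sigma^i$, whence $\sigma^ib_v\ge\sigma^iw_u/\sqrt d$. From \eqref{rep}, Lemma \ref{lem:green} (ii) and (iii), and $\abs\lambda\le\sqrt d/4$, we get
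\[
\sigma^{i+1}w_v\ge\frac{\sigma^iw_u}{3\abs\lambda\sqrt d}-M^{-6}\ge\frac43\,\frac{\sigma^iw_u}d-M^{-6}\,.
\]
The claim follows because $\sigma^iw_u/d\ge M^{-9/2}/d\ge3M^{-6}$.
\end{proof}

\subsection{Adding edges moves the eigenvalue}

\begin{lemma}\label{lem:move}
Let $\bG'$ be obtained from $\bG$ by adding a nonempty set of edges between $S_k$ and $B_k^c$, and suppose that $x$ is regular in both graphs. Let $(\lambda,\f w)$ and $(\lambda',\f w')$ be eigenpairs of $H$ and $H'$, respectively, that are anchored at $x$ and satisfy $\sgn(\lambda)=\sgn(\lambda')$. Then $\abs{\lambda-\lambda'}>2\eps$.
\end{lemma}

\begin{proof}
Primes refer to $\bG'$, and $\sigma$ is the common sign. The two graphs have the same spheres $S_0,\dots,S_k$ and the same matrices $H_k$, $P_k$, and $G_k(\lambda)$. Moreover, $S_{k+1}\subset S'_{k+1}$. We have
\begin{equation}\label{identity}
(\lambda'-\lambda)\langle\f w,\f w'\rangle=\langle\f w,(H'-H)\f w'\rangle=\frac1{\sqrt d}\sum_{(u,v)}\bigl(w_uw'_v+w_vw'_u\bigr)\,,
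\end{equation}
where the sum runs over the added edges, written with $u\in S_k$ and $v\in S'_{k+1}$. Fix such an edge. Recall that $k$ is even and $d^k\le M^4$. Lemma \ref{lem:sign}, applied in each of the two graphs, gives
\begin{equation}\label{three}
w_u\ge M^{-9/2}\,,\qquad\qquad\sigma w'_v\ge\frac{w'_u}d\ge\frac{M^{-9/2}}d\,.
\end{equation}

It remains to control $w_v$. Let $\f b:=\partial_k\f w$ be the boundary term in $\bG$. It has norm at most $\log N$, its entries are nonnegative by Lemma \ref{lem:sign}, and it is supported in $S_{k+1}\subset S'_{k+1}$. Since $v\in B_k^c$, the identity \eqref{rep} in $\bG$ gives $w_v=(G_k(\lambda)\f b+P_k\f w)_v$. To this expression we apply Lemma \ref{lem:green} (ii) and (iii) \emph{in the graph $\bG'$}, and obtain
\[
\sigma w_v\ge\sigma G_k(\lambda)_{vv}b_v-M^{-6}\ge-M^{-6}\,.
\]
Together with \eqref{three}, this yields
\[
\sigma\bigl(w_uw'_v+w_vw'_u\bigr)\ge w_u\,\sigma w'_v-M^{-6}w'_u\ge\bigl(w_u-dM^{-6}\bigr)\sigma w'_v\ge\frac{M^{-9}}{2d}\,.
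\]
Thus all terms of the nonempty sum in \eqref{identity} have the same sign. Since $\abs{\langle\f w,\f w'\rangle}\le1$, we conclude that $\abs{\lambda'-\lambda}\ge\frac12M^{-9}d^{-3/2}>2\eps$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:res}}
Fix $x$ and condition on $\cF_k$. The graph is then determined by the set $\omega\subset S_k\times B_k^c$ of edges leaving $B_k$. By Lemma \ref{lem:cond}, this set contains each of the $m:=\abs{S_k}\abs{B_k^c}$ pairs independently with probability $d/N$. We may assume the $\cF_k$-measurable conditions
\[
x\in\cV\,,\qquad\rank P_k\le M\,,\qquad\abs{S_k}\ge(d/2)^k\,,\qquad\abs{B_k}\le N/2\,,
\]
since otherwise $x$ is not regular for any $\omega$. In particular, $md/N\ge M^{4-o(1)}$.

For each of the at most $M$ eigenvalues $\theta$ of $H_k$ outside of $[-E,E]$, let $\cA_\theta$ be the family of those $\omega$ for which $x$ is regular and some eigenpair $(\lambda,\f w)$ anchored at $x$ satisfies $\abs{\lambda-\theta}\le\eps$. Since $E'-E>\eps$, the conclusion of the proposition can fail at $x$ only if $\omega$ lies in one of these families.

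The eigenvalues $\lambda,\lambda'$ associated with two members of $\cA_\theta$ both have the sign of $\theta$, and they satisfy $\abs{\lambda-\lambda'}\le2\eps$. By Lemma \ref{lem:move}, no member of $\cA_\theta$ is strictly contained in another. In other words, $\cA_\theta$ is an antichain. Lemma \ref{lem:sperner} gives
\[
\P(\omega\in\cA_\theta\mid\cF_k)\le C(md/N)^{-1/2}\le M^{-2+o(1)}\,.
\]
We sum over $\theta$, take the expectation, and sum over $x$. By \eqref{tails}, the conclusion of the proposition fails with probability at most
\[
\sum_{x\in[N]}\P(x\in\cV)\,M^{-1+o(1)}\le N^{1/23-1/22+o(1)}=o(1)\,.
\]
This proves Proposition \ref{prop:res}. \qed

\appendix

\section{Behaviour of $\alpha^*$ -- proof of Lemma \ref{lem:alpha}}\label{app:alpha}
Let $h(\alpha):=\alpha\log\alpha-\alpha+1$. Chernoff's bound reads
\begin{equation}\label{chernoff}
\P(\alpha_1\ge\alpha)\le\ee^{-dh(\alpha)}\qquad(\alpha\ge1)\,.
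\end{equation}
Since $d\le3\log N$ and $10(\log\frac{10}3-1)>2$, it implies
\begin{equation}\label{maxdeg}
\P(d\alpha_1\ge10\log N)\le N^{-2}\,,
\end{equation}
and hence $d\alpha^*\le10\log N$. Set $n:=\lfloor d\alpha^*\rfloor+1$. By \eqref{alpha} and Stirling's formula,
\[
N^{\mu-1}\ge\P(\alpha_1>\alpha^*)\ge\P(d\alpha_1=n)=(1+o(1))\,\ee^{-d}\frac{d^n}{n!}=\ee^{-dh(\alpha^*)}N^{o(1)}\,.
\]
This gives the first bound of \eqref{tails}, as well as $dh(\alpha^*)\ge(\frac{22}{23}-o(1))\log N$. The function $\alpha h'(\alpha)/h(\alpha)$ is bounded on $[3/2,\infty)$ by a universal constant $C$. Hence $h((1-\gamma)\alpha^*)\ge(1-\gamma)^Ch(\alpha^*)$ for $\gamma\in(0,1/4)$. We choose $\gamma$ so small that $(1-\gamma)^C\frac{22}{23}>\frac{21}{22}$. The second bound of \eqref{tails} then follows from \eqref{chernoff}.

It remains to compare $E$ and $E'$. If $\alpha^*\le4$, then $E'\le3$ and $E'-E\ge\kappa/4$, so that $E\le(1-\kappa/12)E'$. If $\alpha^*>4$, we use that
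\[
(\log\Lambda)'(\alpha)=\frac{\alpha-2}{2\alpha(\alpha-1)}\ge\frac1{4\alpha}\qquad(\alpha\ge3)\,.
\]
This gives $\Lambda((1-\gamma)\alpha^*)\le(1-\gamma)^{1/4}\Lambda(\alpha^*)$, and therefore $E\le(1-\gamma)^{1/4}E'$. Thus we may take $c_0:=\min\{\kappa/12,\,1-(1-\gamma)^{1/4}\}$. \qed

\section{Sperner's inequality}
The following version for product measures is classical. We recall Lubell's argument \cite{Lubell}.

\begin{lemma}\label{lem:sperner}
Let $\omega$ contain each element of an $m$-element set independently with probability $p\in(0,1/2]$. Let $\cA$ be a family of subsets, none of which is strictly contained in another. Then $\P(\omega\in\cA)\le C(mp)^{-1/2}$ for a universal constant $C$.
\end{lemma}

\begin{proof}
A uniformly random maximal chain of subsets passes through a given set $X$ with probability $\binom m{\abs X}^{-1}$, and it meets $\cA$ at most once. Hence $\sum_{X\in\cA}\binom m{\abs X}^{-1}\le1$, and
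\[
\P(\omega\in\cA)=\sum_{X\in\cA}\binom m{\abs X}^{-1}\P\bigl(\abs\omega=\abs X\bigr)\le\max_j\P(\abs\omega=j)\le\frac C{\sqrt{mp}}\,.
\]
The last step is the standard bound on the largest atom of a binomial law.
\end{proof}

\end{document}
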